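\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\title[Sets of connectivities of Fatou components]{The possible sets of connectivities of Fatou components of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The connectivity spectrum of a rational map is the set of connectivities of its Fatou components. We determine all spectra of hyperbolic, and of geometrically finite, rational maps. A non-empty set other than $\{\infty\}$ occurs if and only if it contains $1$ and the numbers $m-2$, for its finite elements $m\geq3$, form a finite union of sets $\{q\,b_1^{k_1}\cdots b_r^{k_r}:k_i\geq0\}$. This description fails for maps with a single non-recurrent critical point in the Julia set, which have uncountably many different spectra. We also compute the spectrum of the singularly perturbed Blaschke products $z^3\frac{z-a}{1-\overline az}+\frac{\lambda}{z^2}$ for all small $\lambda$, and we show that, for almost all $n$, the least degree in which connectivity $n$ occurs is $(\log n)^{1+o(1)}$.
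\end{abstract}

\maketitle

\section{Introduction}

Let $f:\Ch\to\Ch$ be a rational map of degree at least $2$. Its Fatou set is the largest open set on which the iterates of $f$ form a normal family, and the remaining points form the Julia set $\J(f)$. Every Fatou component is eventually periodic, and only finitely many are periodic \cite{Su,Sh}. The map is \emph{hyperbolic} if all critical orbits tend to attracting cycles, and \emph{geometrically finite} if all critical points in $\J(f)$ have finite orbits.

The connectivity $m(U)$ of a domain $U$ is the number of components of $\Ch\setminus U$. This paper is concerned with the \emph{connectivity spectrum}
$$S(f)=\{m(U): U\text{ is a Fatou component of }f\}\subset\N\cup\{\infty\},$$
where $\N=\{1,2,\dots\}$.

Herman rings have connectivity $2$, and all other periodic components have connectivity $1$ or $\infty$. Further values come from preperiodic components. An example suggested by Shishikura appears in \cite{Be} and was analysed in \cite{GL}. Baker, Kotus and L\"u \cite{BKL} realized each single value $n$ by surgery, and explicit maps were given in \cite{QG,St}. The first infinite spectra were found by Canela \cite{Ca1,Ca2} in the family
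$$B_{a,\lambda}(z)=z^3\frac{z-a}{1-\overline az}+\frac{\lambda}{z^2},\qquad 0<|a|<1,\quad\lambda\neq0.$$
For small $\lambda$, all critical points except possibly one, called $c_-$, tend to $\infty$. The main theorem of \cite{Ca1} is a trichotomy for the hyperbolic maps for which $c_-$ also tends to $\infty$: the connectivities are at most $2$, or at most $3$, or finite and unbounded. All three cases occur \cite{Ca2}. Canela, Jarque and Paraschiv \cite{CJP} treated a wider family of singular perturbations, and in the unbounded case they placed the spectrum between two explicit sets.

These results concern particular families. We give the complete list of spectra of hyperbolic rational maps. For $q,b_1,\dots,b_r\in\N$, with $r\geq0$, we call
$$q\langle b_1,\dots,b_r\rangle=\{q\,b_1^{k_1}\cdots b_r^{k_r}:k_1,\dots,k_r\geq0\}$$
a \emph{progression}. A subset of $\N$ is (multiplicatively) \emph{semilinear} if it is a finite, possibly empty, union of progressions. For $S\subset\N\cup\{\infty\}$ we put
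$$E(S)=\{m-2:m\in S,\ 3\leq m<\infty\},\qquad E(f)=E(S(f)).$$

\begin{thmA}
For a non-empty set $S\subset\N\cup\{\infty\}$ the following are equivalent.
\begin{enumerate}[a)]
\item $S$ is the spectrum of a hyperbolic rational map.
\item $S$ is the spectrum of a geometrically finite rational map.
\item Either $S=\{\infty\}$, or $1\in S$ and $E(S)$ is semilinear.
\end{enumerate}
Moreover, $E(f)$ is semilinear for every rational map $f$ which has no critical point in a wandering component of $\J(f)$.
\end{thmA}

For instance, every finite set containing $1$ is the spectrum of a hyperbolic map. So is $\{1\}\cup\{2+7^i11^j:i,j\geq0\}$, while $\{1\}\cup\{2+2^i3^j:0\leq j\leq\sqrt2\,i\}$ is not. The theorem also tells us which connectivities can coexist when nothing is assumed about the map.

\begin{coro}\label{coexist}
A set $S\subset\N\cup\{\infty\}$ is contained in the spectrum of some rational map if and only if only finitely many primes divide elements of $E(S)$.
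\end{coro}

One may ask whether $E(f)$ is semilinear for every rational map. It is not, and one non-recurrent critical point suffices for a counterexample.

\begin{thmB}
For every $\alpha\in(1/2,1)$ there is a rational map $f_\alpha$ of degree $14$ with the following properties. One critical point lies in the Julia set and is non-recurrent, all the others tend to superattracting fixed points, all Fatou components are finitely connected, and
\begin{equation}\label{slope}
\limsup_{\substack{i+j\to\infty\\ 3^i4^j\in E(f_\alpha)}}\frac{j}{i+j}=\alpha .
\end{equation}
The spectra $S(f_\alpha)$ are pairwise different, and $E(f_\alpha)$ is not semilinear if $\alpha$ is irrational.
\end{thmB}

Thus no countable list contains the spectra of all rational maps. We do not classify the spectra of maps with critical points in wandering Julia components.

For the maps $B_{a,\lambda}$ we remove the hypothesis on $c_-$ from the trichotomy and compute the spectrum exactly. For small $\lambda$, the five critical points close to the pole $z=0$ lie in a doubly connected Fatou component $A_0$ which surrounds $0$, that is, separates $0$ from $\infty$.

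\begin{thmC}
Fix $a$ with $0<|a|<1$ and let $\lambda\neq0$ be sufficiently small.
\begin{enumerate}[a)]
\item If the orbit of $c_-$ does not meet $A_0$, then $S(B_{a,\lambda})=\{1,2\}$.
\item If it meets $A_0$ and the Fatou component $U_c$ containing $c_-$ does not surround $0$, then $S(B_{a,\lambda})=\{1,2,3\}$.
\item If it meets $A_0$ and $U_c$ surrounds $0$, let $k$ be the least integer such that $B_{a,\lambda}^k(c_-)$ lies in $A_0$ or in the bounded component of $\C\setminus A_0$. Put $\kappa=k$ if $U_c$ separates $B_{a,\lambda}^{k+1}(c_-)$ from $\infty$, and $\kappa=k-1$ otherwise. Then
$$S(B_{a,\lambda})=\{1,2\}\cup\{2+2^s3^\ell: s\geq0,\ 0\leq\ell\leq\kappa s\}.$$
\end{enumerate}
\end{thmC}

Statement b), and statement a) when $c_-$ tends to $\infty$, are proved in \cite{Ca1}. In case c), Theorems A and B of \cite{CJP} show that the spectrum lies between the sets given by $\kappa=k-1$ and $\kappa=k$. What is new here is that it always equals one of them, together with the rule which decides between the two.

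Finally, although a fixed degree allows unbounded connectivity, it does not allow every connectivity. Let $\delta(n)$ be the least degree of a rational map with a Fatou component of connectivity $n$.

\begin{thmD}
For all $n\geq3$ we have $\delta(n)\leq2\log_2n+5$. There is $c>0$ such that, for all $n$ outside a set of density zero,
$$\delta(n)\geq \frac{c\log n}{\log\log n\cdot\log\log\log n}.$$
\end{thmD}

Several ideas in the proofs come from earlier work. Sorting components by the way they separate the critical orbits is a standard device for disconnected Julia sets; see Pilgrim and Tan \cite{PT2} and the tree models of Luo \cite{Lu}, which build on Shishikura trees. Lemma~\ref{paths} is a special case of Parikh's theorem \cite{Pa}. Inserting poles into a preperiodic component is a surgery of the kind used in \cite{BKL,PT1}; our contribution is a version which can be iterated with exact control of the whole spectrum. The maps $f_\alpha$ are modifications of maps whose Julia sets are Cantor sets of circles \cite{Mc,QYY}. The combinatorial fact behind \eqref{slope} is known from the study of digit frequencies in $\beta$-expansions \cite{BCH}.

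Section~\ref{prelim} collects the tools. In Section~\ref{restr} we prove semilinearity, and in Section~\ref{real} we construct maps with prescribed spectrum, which completes the proof of Theorem~A. Theorems B, C and D are proved in Sections~\ref{secB}, \ref{secC} and \ref{secD}.

\section{Preliminaries}\label{prelim}

We use the classification of periodic Fatou components and its relation to critical points as in \cite{Be,Mi}. In particular, every attracting or parabolic cycle attracts a critical point of the Fatou set, and the boundary of a rotation domain lies in the closure of the critical orbits.

\subsection{Preimages of domains}

For a domain $U\subsetneq\Ch$ we write $e(U)=m(U)-2$, and we call the components of $\Ch\setminus U$ the \emph{holes} of $U$. The domain \emph{separates} two sets if they lie in different holes. A continuum is \emph{full} if its complement is connected. Holes are full, and the complement of $j$ disjoint full continua is a domain of connectivity $j$. If $U$ is finitely connected, each hole is separated from all the others by a smooth Jordan curve in $U$.

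\begin{thm}[Riemann--Hurwitz formula, see \cite{Be}]\label{RH}
Let $h$ be a non-constant rational map, $V\subsetneq\Ch$ a domain and $U$ a component of $h^{-1}(V)$. Then $U$ is finitely connected if and only if $V$ is. If $h:U\to V$ has degree $k$ and $r$ critical points counted with multiplicity, then $e(U)=k\,e(V)+r$.
\end{thm}

\begin{lemma}\label{power}
Let $h(z)=Cz^{\pm b}$ with $C\neq0$ and $b\in\N$, and let $Y\subset\C\setminus\{0\}$ be a domain.
\begin{enumerate}[a)]
\item If $Y$ surrounds $0$, then $h^{-1}(Y)$ is connected, surrounds $0$, and satisfies $e(h^{-1}(Y))=b\,e(Y)$.
\item Otherwise $h^{-1}(Y)$ consists of $b$ conformal copies of $Y$, none of which surrounds $0$.
\item If $K\subset\C$ is a full continuum containing $0$, then $h^{-1}(K)$ is a full continuum.
\end{enumerate}
\end{lemma}

\begin{proof}
In a), $Y$ contains a Jordan curve around $0$, whose preimage is a single Jordan curve around $0$. In b), $Y$ lies in a simply connected subdomain of $\C\setminus\{0\}$. In c), the preimage of $\Ch\setminus K$ is connected because $\infty$ has only one preimage, and it is simply connected by Theorem~\ref{RH}.
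\end{proof}

\subsection{Quasiconformal surgery}

\begin{lemma}\label{fill}
Let $\Omega$ be a domain bounded by finitely many disjoint analytic Jordan curves and let $D\subset\Ch$ be a round disk. Every smooth covering $\partial\Omega\to\partial D$ which preserves the boundary orientations extends to a proper quasiregular map $\Omega\to D$.
\end{lemma}

\begin{proof}
We may assume that $D=\D$. Let $k_1,\dots,k_m$ be the degrees on the boundary curves and let $R(z)=\varepsilon\sum_{j=1}^m(z-j)^{-k_j}$. For small $\varepsilon>0$, the set $\Omega'=R^{-1}(\D)$ is bounded by $m$ analytic curves, which cover $\partial\D$ with degrees $k_1,\dots,k_m$. The given covering lifts through $R$ to an orientation preserving diffeomorphism $\partial\Omega\to\partial\Omega'$. This extends to a diffeomorphism $\psi$ between the closures, and $R\circ\psi$ is the required map.
\end{proof}

\begin{thm}[Shishikura \cite{Sh}, see also \cite{BF}]\label{principle}
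Let $F:\Ch\to\Ch$ be quasiregular, and holomorphic outside a closed set which every orbit visits at most once. Then $F$ is quasiconformally conjugate to a rational map.
\end{thm}

For such a map $F$, the Fatou set, Julia set and critical points are those transported by the conjugacy. We work directly with $F$. This is legitimate because connectivity, separation, local degree, and the attracting or repelling character of a cycle are all invariant under topological conjugacy.

\subsection{Paths in a weighted graph}

\begin{lemma}\label{paths}
Consider a finite directed graph, possibly with loops and multiple edges, whose edges have weights in $\N$. Define the weight of a path as the product of the weights of its edges. Then the weights of the paths starting at a given vertex form a semilinear set.
\end{lemma}

\begin{proof}
Let $N$ be the number of vertices. To each path $w$ of length at most $N^2$ from the given vertex we associate the progression $q\langle b_1,\dots,b_r\rangle$, where $q$ is the weight of $w$ and the $b_i$ are the weights of the closed paths of length at most $N$ which meet $w$. Inserting closed paths into $w$ shows that every element of this progression is the weight of a path.

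Conversely, cut a path of length greater than $N^2$ at the times at which it visits a vertex for the first time. There are at most $N$ pieces, so one has length greater than $N$. Its first $N$ edges contain a closed path, whose deletion does not change the set of visited vertices. Repeating this, we see that the weight of any path belongs to one of the above progressions.
\end{proof}

\section{Restrictions on the spectrum}\label{restr}

In this section we show that the degrees with which Fatou components are pulled back are governed by a finite graph. Let $f$ be a rational map with no critical point in a wandering Julia component.

Let $\cP$ consist of the periodic Fatou components together with all Fatou components and Julia components which meet the orbit of a critical point (orbits include their initial point). This is a finite collection of disjoint connected sets. Its union $P$ contains all critical points and satisfies $f(P)\subset P$. Hence the preimage of a set disjoint from $P$ is disjoint from $P$.

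If $Z$ is a domain or a Jordan curve disjoint from $P$, let $\pi(Z)$ be the partition of $\cP$ in which two elements are in the same block when they lie in the same component of $\Ch\setminus Z$. Let $\cN$ be the set of finitely connected Fatou components $U\notin\cP$ for which $\pi(U)$ has at most two blocks.

\begin{propo}\label{types}
\begin{enumerate}[a)]
\item Only finitely many finitely connected Fatou components do not belong to $\cN$.
\item If $U\in\cN$, then all components of $f^{-1}(U)$ belong to $\cN$, and the set
$$L(U)=\{(\pi(U'),\deg f|_{U'}):U'\text{ is a component of }f^{-1}(U)\}$$
depends only on $\pi(U)$.
\end{enumerate}
\end{propo}

\begin{proof}
Let $U_1\neq U_2$ be Fatou components outside $\cP$, and let $K$ be the hole of $U_1$ containing $U_2$. The set $\Ch\setminus K$ is connected and disjoint from $U_2$. So all blocks of $\pi(U_1)$, except possibly the one in $K$, lie in a single block of $\pi(U_2)$. If $\pi(U_1)$ has at least three blocks, it follows that $\pi(U_1)\neq\pi(U_2)$. Since $\cP$ has finitely many partitions, this proves a).

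Let $U\in\cN$. If $\pi(U)$ has one block, then $U$ lies in a simply connected domain disjoint from $P$. The components of the preimage of this domain are simply connected, disjoint from $P$, and mapped conformally. So $L(U)$ consists of the single pair $(\pi(U),1)$.

Suppose that $\pi(U)$ has two blocks, lying in holes $K_1$ and $K_2$. Let $A=\Ch\setminus(K_1\cup K_2)$ and choose a smooth Jordan curve $\gamma_U\subset U$ separating $K_1$ from $K_2$. Each component $A'$ of $f^{-1}(A)$ is doubly connected, disjoint from $P$, and covers $A$ without branching. Since $\gamma_U$ generates the fundamental group of $A$, its preimage in $A'$ is a single curve $\gamma'$, which separates the two holes of $A'$. Hence $U'=A'\cap f^{-1}(U)$ is connected, and $f$ has the same degree on $U'$ as on $\gamma'$. From $\gamma'\subset U'\subset A'$ we get $\pi(U')=\pi(\gamma')$. Thus $U'\in\cN$ and
\begin{equation}\label{curves}
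L(U)=\{(\pi(\gamma'),\deg f|_{\gamma'}):\gamma'\text{ is a component of }f^{-1}(\gamma_U)\}.
\end{equation}

Now let $V\in\cN$ be another component with $\pi(V)=\pi(U)$. The curves $\gamma_U$ and $\gamma_V$ are disjoint, so they cut the sphere into two disks and an annulus. Each disk contains exactly one block of $\pi(U)$, and these two blocks are different. Hence the closed annulus is disjoint from $P$. Its preimage is a union of disjoint closed annuli which avoid $P$, each bounded by one component of $f^{-1}(\gamma_U)$ and one of $f^{-1}(\gamma_V)$. These two curves induce the same partition and are mapped with the same degree. By \eqref{curves}, $L(U)=L(V)$.
\end{proof}

\begin{thm}\label{necessary}
The set $E(f)$ is semilinear.
\end{thm}

\begin{proof}
Form the finite graph with vertices $\pi(U)$, $U\in\cN$, and with an edge of weight $k$ from $\pi(U)$ to $\pi'$ for each $(\pi',k)\in L(U)$. By Proposition~\ref{types}~b), every backward orbit of $U\in\cN$ follows a path from $\pi(U)$, and every such path is followed by a backward orbit. So the set $\Lambda(U)$ of degrees of the maps $f^n:U'\to U$, where $n\geq0$ and $U'$ is a component of $f^{-n}(U)$, is semilinear by Lemma~\ref{paths}. These maps are unbranched, so the numbers $e(U')$ form the set $e(U)\Lambda(U)$.

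By Proposition~\ref{types}~a), the set $\cN_1$ of those $U\in\cN$ with $f(U)\notin\cN$ is finite. The orbit of every element of $\cN$ reaches a periodic component, so it passes through $\cN_1$. Therefore $E(f)$ is the union of a finite set and of the sets $e(U)\Lambda(U)$ with $U\in\cN_1$ and $e(U)\geq1$.
\end{proof}

\section{Maps with prescribed spectrum: proof of Theorem A}\label{real}

We now describe a surgery which adds one generator to a progression and leaves the rest of the spectrum unchanged. The main result of the section is Proposition~\ref{step}.

Let $g$ be a hyperbolic rational map. We call a Fatou component $W$ \emph{free} if it is simply connected and meets no critical orbit. Then $W$ is not periodic. By Theorem~\ref{RH}, $g$ maps $W$ conformally onto $g(W)$, and all iterated preimages of $W$ are mapped conformally onto $W$. Distinct free components are \emph{independent} if none is an iterated image of another. For a free component $W$ we put
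$$\Sigma_g(W)=\{e(Y):Y\text{ is a Fatou component of $g$ which separates $W$ from }g(W)\}.$$

\subsection{Inserting poles in a free component}\label{construction}

Let $W$ be free and let $V=g(W)$. Choose the coordinate so that $0\in W$, $g(0)=\infty$, and $V$ contains the closure of $D=\Ch\setminus\overline\D$. Let $D'\Subset W$ be the preimage of $D$ in $W$. Take round disks $H_j=\{|z-z_j|<\rho\}$, finite in number, with disjoint closures in $D'$. Take rational maps $h_j$ with $h_j^{-1}(\D)=H_j$. Put $\Omega=D'\setminus\bigcup_j\overline{H_j}$ and define
$$F=g\ \text{ on }\Ch\setminus D',\qquad F=h_j\ \text{ on }\overline{H_j},\qquad F:\Omega\to D\ \text{ by Lemma~\ref{fill}}.$$
Orbits which enter $V$ never return to $W$, so Theorem~\ref{principle} applies. The degree of $F$ is $\deg g+\sum_j\deg h_j$.

The maps $F$ and $g$ agree near $\J(g)$ and near the attracting cycles of $g$. Repelling cycles are dense in $\J(g)$, so $\J(g)\subset\J(F)$. Consequently, every Fatou component of $g$ whose orbit does not include $W$ is a Fatou component of $F$. We call these components \emph{old}, and the other Fatou components of $F$ \emph{new}. The following properties hold.
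\begin{enumerate}[(i)]
\item The component $V$ and all multiply connected Fatou components of $g$ are old.
\item Each new component lies in a component of $g^{-n}(W)$, for some $n\geq0$. The latter is simply connected, disjoint from the old components, and mapped homeomorphically onto $W$ by $F^n$.
\item If $Y\neq V$ is a Fatou component of $F$, then $Y\subset\D$ and all components of $h_j^{-1}(Y)$ are Fatou components of $F$.
\end{enumerate}

\begin{propo}\label{step}
Let $g$ be hyperbolic, with independent free components $W,W_1,\dots,W_s$. Let $q\geq0$ and $b\geq1$ be integers, and put
$$X=\{x\,b^n:x\in\Sigma_g(W)\cup\{q\},\ n\geq0\}.$$
Then there is a hyperbolic rational map $f$ with $S(f)=S(g)\cup(2+X)$, which has independent free components $W_1',\dots,W_s'$ with $\Sigma_f(W_i')=\Sigma_g(W_i)$. If $q\geq1$ and $b\geq2$, then $f$ has a further free component $W^+$, independent of these, with $\Sigma_f(W^+)=X$.
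\end{propo}

\begin{proof}
We apply the construction with disks $H_0,\dots,H_q$, where $z_0=0$, and with
$$h_0(z)=(z/\rho)^b,\qquad h_j(z)=(z-z_j)/\rho\quad(1\leq j\leq q).$$
The critical points of $F$ are those of $g$, whose orbits are unchanged, some points of $\overline\Omega$, which are mapped into $V$, and the fixed point $0$ if $b\geq2$. So $F$ is conjugate to a hyperbolic map $f$. If $b=1$, the point $0$ is repelling. If $b\geq2$, its immediate basin is the disk $\Delta=\{|z|<\rho^{b/(b-1)}\}$, and $h_0^{-1}(\Delta)=\Delta$.

We first describe the Fatou components in $W$. By Lemma~\ref{power}~c), the sets $K_j=h_j^{-1}(\Ch\setminus V)\subset H_j$ are full continua. Hence
$$U_0=W\cap F^{-1}(V)=W\setminus(K_0\cup\dots\cup K_q)$$
is a Fatou component with $e(U_0)=q$, and it surrounds $0$. Every other Fatou component in $W$ is a component of $h_j^{-1}(Y)$, for some $j$ and some Fatou component $Y\neq V$.

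Let $\cR$ be the set of Fatou components of $F$ which surround $0$. By (i) and (ii), the elements of $\cR$ outside $W$ are precisely the Fatou components of $g$ which separate $W$ from $V$. No subdomain of $H_j$ with $j\geq1$ surrounds $0$. So, by Lemma~\ref{power}, the elements of $\cR$ inside $W$ are $U_0$ and the domains $h_0^{-1}(Y)$ with $Y\in\cR$. For these we have $e(h_0^{-1}(Y))=b\,e(Y)$. No element of $\cR$ stays in $H_0$ forever under iteration, since only points of $\overline\Delta$ (only $0$, if $b=1$) do so. It follows that
\begin{equation}\label{X}
\{e(Y):Y\in\cR\}=X .
\end{equation}

By (ii) and Lemma~\ref{power}~b), $F$ is injective on every new component which is neither $\Delta$ nor an element of $\cR$. Every periodic component is old or equal to $\Delta$. Hence each Fatou component is homeomorphic to an old component, to $\Delta$, or to an element of $\cR$. By (i), the old components have exactly the connectivities in $S(g)$, and these include $1$. This gives $S(f)=S(g)\cup(2+X)$.

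By independence, $W_i$ and $g(W_i)$ are old, and the orbit of $V$ avoids $W_i$. So $W_1,\dots,W_s$ are independent free components of $F$. By (ii), no new component separates two old ones. Together with (i) this gives $\Sigma_F(W_i)=\Sigma_g(W_i)$.

Finally, let $q\geq1$ and $b\geq2$, and put $W^+=h_1^{-1}(\Delta)$. No critical orbit meets $H_1$, so $W^+$ is free. Its only iterated image is $\Delta$, and the orbits of the $W_i$ avoid $W$. So $W^+,W_1,\dots,W_s$ are independent. It remains to find the components which separate $W^+$ from $\Delta$, that is, $z_1$ from $0$. They lie in $W$, because $W$ is connected, and $U_0$ is one of them. If $U\subset H_j$, then one hole of $U$ contains $\infty$ and all the points $z_i$ with $i\neq j$. So $U$ separates $z_1$ from $0$ if and only if $j\in\{0,1\}$ and $U$ separates $z_j$ from $\infty$. This means that $U=h_0^{-1}(Y)$ or $U=h_1^{-1}(Y)$ with $Y\in\cR$. By \eqref{X}, $\Sigma_F(W^+)=X$.
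\end{proof}

\subsection{Iterating the surgery}

The next lemma supplies the maps with which the induction begins.

\begin{lemma}\label{base}
There are hyperbolic polynomials $g$ with $S(g)=\{1\}$ and with $S(g)=\{1,\infty\}$, each of which has arbitrarily many independent free components $W$ with $\Sigma_g(W)=\emptyset$.
\end{lemma}

\begin{proof}
Let $g(z)=z^2-1+\varepsilon z^3$ with $\varepsilon\geq0$ small. This map has a quadratic-like restriction with an attracting cycle of period $2$, and hence with connected filled Julia set $K$ (see \cite{DH}). If $\varepsilon>0$, the other finite critical point is $-2/(3\varepsilon)$. Its image $4/(27\varepsilon^2)-1$ lies in the region $|z|\geq2/\varepsilon$, where $|g(z)|\geq2|z|$. So $g$ is hyperbolic. Bounded Fatou components of polynomials are simply connected. The basin of $\infty$ is simply connected if $\varepsilon=0$, and infinitely connected if $\varepsilon>0$.

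The Fatou component containing the critical point $0$ has two preimages in $K$. One of them, say $Y$, is not periodic and is free. The $2^n$ components of $g^{-n}(Y)$ in $K$ are free and independent. They lie, together with their images, in the connected set $K$, which is disjoint from the basin of $\infty$. So no Fatou component separates one of them from its image.
\end{proof}

\begin{proof}[Proof of Theorem A]
The last assertion is Theorem~\ref{necessary}, and a) clearly implies b).

Let $f$ be geometrically finite with $S(f)=S$. Theorem~\ref{necessary} applies, so $E(S)$ is semilinear. The closure of the critical orbits meets $\J(f)$ in a finite set, so there are no Herman rings. If $S\neq\{\infty\}$, some Fatou component is finitely connected. Then so is some periodic component, which must be simply connected. Thus b) implies c).

Assume c). The set $\{\infty\}$ is the spectrum of $z^2+1$. Otherwise, write $E(S)$ as a union of $s$ progressions, all of whose generators $b_i$ are at least $2$. Take $g$ from Lemma~\ref{base} with $S(g)=S\cap\{1,\infty\}$, together with $s+1$ independent free components with empty $\Sigma_g$. Assign one of these components to each progression. We treat the progressions in turn; by Proposition~\ref{step}, the components not yet used remain free and independent, and their sets $\Sigma$ remain empty.

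Consider the progression $q\langle b_1,\dots,b_r\rangle$, with assigned component $W$. If $r=0$, we apply Proposition~\ref{step} to $W$ with the pair $(q,1)$. If $r\geq1$, we apply it to $W$ with $(q,b_1)$, then to the resulting component $W^+$ with $(q,b_2)$, and so on. By induction, the set $X$ at the $i$-th step is $q\langle b_1,\dots,b_i\rangle$. In both cases the effect on the spectrum is to adjoin exactly $2+q\langle b_1,\dots,b_r\rangle$.

If $2\in S$, we finally apply the proposition to the last free component with the pair $(0,1)$, which adjoins only the value $2$. The resulting map is hyperbolic and has spectrum $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coexist}]
Let $f$ have degree $d$. Only finitely many Fatou components are periodic or contain a critical point. Given a component $U$, let $U_0$ be the first of these in its orbit. By Theorem~\ref{RH}, $e(U)$ is the product of $e(U_0)$ and of integers not exceeding $d$. So only finitely many primes divide elements of $E(f)$. Conversely, for any primes $p_1,\dots,p_r$, the set $\{1,2,\infty\}\cup(2+1\langle p_1,\dots,p_r\rangle)$ is a spectrum by Theorem~A.
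\end{proof}

\section{A critical point in the Julia set: proof of Theorem B}\label{secB}

We construct a map for which a component surrounding $0$ is pulled back with degree $4$ or $5$, according to its position relative to a critical value in the Julia set. The itinerary of this critical value will be a Sturmian sequence. Fix $\alpha\in(1/2,1)$ and put
$$s_n=\lceil n\alpha\rceil-\lceil(n-1)\alpha\rceil\in\{0,1\},\qquad \mathbf s=s_1s_2s_3\cdots,\qquad\omega=s_2s_3\cdots .$$
Note that $s_1=s_2=1$.

\subsection{The model map}

For $t\in[2^{49},2^{55}]$ let
$$h_0(z)=z^3,\quad h_1(z)=\Big(\frac z{2^{40}}\Big)^4\Big(1+\frac zt\Big),\quad h_2(z)=\frac{2^{180}}{z^5},\quad h_3(z)=2^{60}(z+2^{22}).$$
The finite critical points of $h_1$ are $0$ and $c=-4t/5$. The critical value
$$v=h_1(c)=\frac{256}{3125}\Big(\frac t{2^{40}}\Big)^4$$
is less than $2^{33}$ for $t=2^{49}$ and greater than $2^{56}$ for $t=2^{55}$.

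Let $I=[1,2^{60}]$, and let $\phi_0,\phi_1:I\to I$ be the positive real inverse branches of $h_0$ and $h_1$. They are increasing, they contract the metric $dx/x$ by a factor at least $3$, and
\begin{equation}\label{ranges}
\phi_0(I)=[1,2^{20}],\qquad\phi_1(I)\subset(2^{39},2^{55}).
\end{equation}
For a finite word $w=w_1\cdots w_n$ in the letters $0,1$ put $y_w=\phi_{w_1}\circ\dots\circ\phi_{w_n}(2^{22})$. As $w$ runs through the prefixes of $\omega$, the points $y_w$ converge, uniformly in $t$, to a point $x_\omega\in\phi_1(I)$. By the intermediate value theorem we may fix $t$ so that
$$v=x_\omega .$$

We have $|h_1|<1$ for $|z|\leq2^{39}$ and $|h_1|>1$ for $|z|=2^{41}$. So the component $Q$ of $h_1^{-1}(\D)$ containing $0$ is bounded by an analytic Jordan curve between these two circles. Let $H=\{|z+2^{22}|\leq1\}$ and define
$$F=\begin{cases}h_0&\text{on }\{|z|\leq2^{20}\},\\ h_3&\text{on }H,\\ h_2&\text{on }\{2^{24}\leq|z|\leq2^{36}\},\\ h_1&\text{on }\Ch\setminus Q.\end{cases}$$
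Two domains remain, namely
$$G_1=\{2^{20}<|z|<2^{24}\}\setminus H,\qquad G_2=Q\setminus\{|z|\leq2^{36}\}.$$
Using Lemma~\ref{fill}, we let $F$ map $G_1$ onto the disk $D_\infty=\Ch\setminus\{|z|\leq2^{60}\}$ and $G_2$ onto $\D$. Since $|h_1(z)|\geq2|z|$ on $\overline{D_\infty}$, both $\overline{D_\infty}$ and $\overline\D$ are forward invariant. By Theorem~\ref{principle}, $F$ is conjugate to a rational map $f_\alpha$, of degree $3+1+5+5=14$.

All critical points other than $c$ tend to the superattracting fixed points $0$ and $\infty$. The orbit of $v=F(c)$ stays in the Cantor set in $I$ generated by $\phi_0$ and $\phi_1$, and $c<0$. So $c$ is non-recurrent. The points $y_w$ lie in the basin of $\infty$, because $2^{22}\in G_1$, and they accumulate at $v$, which does not. Hence $c\in\J(F)$. The closure of the critical orbits meets $\J(F)$ in a totally disconnected set, so there are no rotation domains. The Fatou set is therefore the union of the basins of $0$ and $\infty$.

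The immediate basin of $0$ is $\D$, and the annulus $G_2$ is a Fatou component. Let $K$ be the filled Julia set of the polynomial $h_1$. It contains $\overline Q$. It also contains $v$, which lies between $0$ and the fixed point of $\phi_1$. So $K$ is a full continuum, and $\Ch\setminus K$ is the immediate basin of $\infty$ for $F$. By Lemma~\ref{power}~c), the Fatou component containing $G_1$ is the triply connected domain
$$U_\emptyset=\Ch\setminus\big(h_0^{-1}(K)\cup h_2^{-1}(K)\cup h_3^{-1}(K)\big).$$
It surrounds $0$ and is \emph{symmetric}, that is, invariant under complex conjugation.

No Fatou component other than these four contains a critical point. So all Fatou components are finitely connected, and $E(f_\alpha)=\{e(Y):Y\in\cU\}$, where $\cU$ consists of $U_\emptyset$ and its iterated preimages. Each $Y\in\cU$ lies in $\{1<|z|<2^{60}\}\setminus\{v\}$, and $F^{-1}(Y)$ is the disjoint union of the four sets $h_i^{-1}(Y)$.

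\subsection{The spectrum of the model map}

Let $U_w\in\cU$ be the component containing $y_w$. We write $|w|_0$ and $|w|_1$ for the numbers of zeros and ones in $w$. We call $w$ \emph{admissible} if $y_u<v$ whenever $1u$ is a suffix of $w$. (A word counts as a suffix of itself.)

\begin{propo}\label{admissible}
The elements of $E(f_\alpha)$ which are not divisible by $5$ are exactly the numbers $3^{|w|_0}4^{|w|_1}$ with $w$ admissible.
\end{propo}

\begin{proof}
We use the following observation.
\begin{enumerate}
\item[$(*)$] A symmetric domain $Y\subset\C$ which contains real points $x<x'$ separates every point of $(x,x')\setminus Y$ from every point of $(\mathbb R\cup\{\infty\})\setminus([x,x']\cup Y)$.
\end{enumerate}
Indeed, a path in $Y$ from $x$ to $x'$, followed by its mirror image run backwards, has odd winding number about the points of the first kind and even winding number about those of the second.

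Let $Y\in\cU$ surround $0$. There are two possibilities for its preimage under $h_1$.
\begin{enumerate}[(1)]
\item $Y$ separates $v$ from $\infty$. Then a Jordan curve in $Y$ encloses both finite critical values of $h_1$, and its preimage is a single Jordan curve around $0$. So $h_1^{-1}(Y)$ is connected, surrounds $0$, and is mapped with degree $5$.
\item The points $v$ and $\infty$ lie in the same hole of $Y$. The complement of this hole is simply connected and contains only the critical value $0$. Its preimage consists of two simply connected domains $Z_0\ni0$ and $Z_1\ni-t$, on which $h_1$ is conformally equivalent to $z^4$ and to $z$. So $h_1^{-1}(Y)$ has two components. The one in $Z_0$ surrounds $0$ and has degree $4$. The one in $Z_1$ does not surround $0$ and has degree $1$.
\end{enumerate}
If $Y$ is symmetric in case (2), then so is $Z_1$, and $(*)$ shows that $Z_1$ contains no positive number. Using Lemma~\ref{power} for $h_0$, we obtain by induction that every $U_w$ is symmetric and surrounds $0$.

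We claim that, for every $Y\in\cU$, the point $v$ lies in the same hole as $0$ or in the same hole as $\infty$. If not, some Jordan curve $\Gamma\subset Y$ encloses $v$ but not $0$. The components $U_w$, for the prefixes $w$ of $\omega$, are pairwise distinct, and $y_w\to v$. So one of them differs from $Y$ and meets the interior of $\Gamma$. It then lies inside $\Gamma$ and cannot surround $0$, a contradiction.

By the claim, if $Y\in\cU$ does not surround $0$, it lies in a simply connected domain which omits $0$, $v$ and $\infty$. Then all its preimages are conformal copies which do not surround $0$. The same holds for $h_3^{-1}(Y)$, for every $Y\in\cU$. Hence every element of $E(f_\alpha)$ is attained by a component obtained from $U_\emptyset$ by repeatedly taking the preimage under $h_0$, $h_1$ or $h_2$ which surrounds $0$. We have $e(U_\emptyset)=1$. A step with $h_0$ multiplies $e$ by $3$, and a step with $h_2$ multiplies it by $5$. A step with $h_1$ multiplies it by $5$ in case (1) and by $4$ in case (2).

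It remains to decide which case applies to $U_u$. This domain contains $y_u$ and, since it surrounds $0$, a negative number. If $y_u>v$, it separates $v$ from $\infty$ by $(*)$, so case (1) holds. If $y_u<v$, it separates $0$ from $v$ by $(*)$, so case (2) holds by the claim.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\prec$ denote the lexicographic order, and let $u\frac12$ be the word $u$ followed by an extra letter $\frac12$. By \eqref{ranges}, $y_u<v$ if and only if $u\frac12\prec\omega$. Since $\mathbf s=1\omega$, a word $w$ is admissible if and only if $u\frac12\prec\mathbf s$ for all its suffixes $u$.

We show by induction on $n$ that an admissible word $w$ of length $n$ satisfies $|w|_1\leq\lceil n\alpha\rceil$. This is clear if $w$ is a prefix of $\mathbf s$. Otherwise $w=s_1\cdots s_{k-1}0\,w'$, where $s_k=1$ and $w'$ is admissible. Then
$$|w|_1\leq\lceil k\alpha\rceil-1+\lceil(n-k)\alpha\rceil\leq\lceil n\alpha\rceil .$$

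In the other direction, we have $\lceil(k+j)\alpha\rceil-\lceil k\alpha\rceil\leq\lceil j\alpha\rceil$. So the partial sums of any shift of $\mathbf s$ are at most those of $\mathbf s$, and hence every shift is $\preceq\mathbf s$. Take any of the infinitely many $n$ with $s_n=1$, and let $w=s_1\cdots s_{n-1}0$. Each non-empty suffix of $w$ arises from a prefix of a shift of $\mathbf s$ by lowering its last letter. So $w$ is admissible, and $|w|_1=\lceil n\alpha\rceil-1$. With Proposition~\ref{admissible}, this proves \eqref{slope}. In particular, the spectrum determines $\alpha$.

Suppose that $E(f_\alpha)$ is a finite union of progressions $q\langle b_1,\dots,b_r\rangle$ with all $b_i\geq2$. Discard the progressions with $5\mid q$ and the generators divisible by $5$. What remains is the set described in Proposition~\ref{admissible}. Every remaining generator is an integer and a quotient of two elements of this set, so it has the form $3^i4^j$. The upper limit in \eqref{slope} is the largest of the corresponding ratios $j/(i+j)$. Hence $\alpha$ is rational.
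\end{proof}

\section{Singularly perturbed Blaschke products: proof of Theorem C}\label{secC}

Write $B=B_{a,\lambda}$, and let $A(\infty)$ and $A^*(\infty)$ be the basin and the immediate basin of $\infty$. We start from the following description of the dynamical plane.

\begin{thm}[Canela {\cite[Theorem 2.5 and its proof, Proposition 3.1, Theorem 3.2]{Ca1}}]\label{canela}
For fixed $a$ and small $\lambda\neq0$ the following hold.
\begin{enumerate}[a)]
\item The component $A^*(\infty)$ and its other preimage $T_0\ni0$ are simply connected. The annulus $A_0$ contains the circle $|z|=|\lambda/a|^{1/5}$ and is mapped onto $T_0$. The only critical point outside these three components is $c_-$. It is simple, lies between $A_0$ and $A^*(\infty)$, and tends as $\lambda\to0$ to the critical point of $B_{a,0}$ in $\D\setminus\{0\}$.
\item If $c_-\in A(\infty)$ and its orbit avoids $A_0$, all connectivities are at most $2$. If its orbit meets $A_0$, then $m(U_c)=3$; if moreover $U_c$ does not surround $0$, all connectivities are at most $3$.
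\item Suppose that the orbit of $c_-$ meets $A_0$ and that $U_c$ surrounds $0$. Then $B(U_c)$ is an annulus surrounding $0$, and $B$ is injective on the hole of $U_c$ which contains neither $0$ nor $\infty$. Writing $[X,Y]$ for the annular region between $X$ and $Y$, the map $B$ restricts to coverings
\begin{gather*}
[T_0,A_0]\to[T_0,A^*(\infty)],\qquad [A_0,U_c]\to[T_0,B(U_c)],\\
[U_c,A^*(\infty)]\to[B(U_c),A^*(\infty)]
\end{gather*}
of degrees $2$, $3$ and $4$, respectively.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of statements a) and b) of Theorem C]
The spectrum always contains $1$ and $2$. By Theorem~\ref{canela}~b), only the case $c_-\notin A(\infty)$ needs proof. In this case every component of $A(\infty)$ is an unbranched cover of $A^*(\infty)$, $T_0$ or $A_0$, so it has connectivity $1$ or $2$. If $c_-\in\J(B)$, any other Fatou component is an unbranched cover of a rotation domain, and the same conclusion holds.

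If $c_-\notin\J(B)$, there are no rotation domains. Any Fatou component outside $A(\infty)$ is then an increasing union of components of iterated preimages of an attracting disk or petal. At most one simple critical point is involved in each pullback. By Theorem~\ref{RH} these preimages are simply connected, and hence so is their union.
\end{proof}

\begin{proof}[Proof of statement c) of Theorem C]
We first check that $k\geq2$ for small $\lambda$. As $\lambda\to0$, the value $B(c_-)$ has a non-zero limit, because $a$ is a simple zero of $B_{a,0}$. The component $T_0$ shrinks to $0$. For fixed $r\in(0,|a|)$, the map $B$ stays bounded away from $0$ on $|z|=r$, so this circle eventually misses $A_0$. Thus $A_0$ also shrinks to $0$, and $k\geq2$.

Let $\cR$ be the set of Fatou components surrounding $0$, ordered from the inside outwards. By Theorem~\ref{canela}~c), each $X\in\cR$ has exactly two preimages in $\cR$, an inner one $IX<A_0$ and an outer one $OX>A_0$. Looking at the boundaries of the three annular regions, we see that $I$ is an order reversing bijection from $\cR$ onto $\{X<A_0\}$, and that $O$ is an order preserving bijection from $\cR$ onto $\{X>A_0\}$. Moreover, $B$ is injective on every Fatou component outside $\cR$, except $T_0$ and $A^*(\infty)$.

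The components with $e\geq1$ are $U_c$ and its iterated preimages. So $E(B)$ is the set of values of $e$ on the components obtained from $U_c$ by applying $I$ and $O$ repeatedly. We have $e(U_c)=1$. An application of $I$ multiplies $e$ by $2$. An application of $O$ multiplies it by $3$ if the result is $<U_c$, and by $4$ if the result is $>U_c$. The result never equals $U_c$, which is not periodic.

We have $U_c=O^kZ$ with $Z=B^k(U_c)\leq A_0$. Hence, for all $X\in\cR$,
$$O^jIX<U_c\ \ (j<k),\qquad O^jIX>U_c\ \ (j>k),\qquad O^jU_c>U_c\ \ (j\geq1).$$
So factors $3$ occur only in the runs of $O$'s which follow an $I$. In such a run the first $k-1$ factors are $3$, and those after the $k$-th are $4$. Put $T=O^kI$. The $k$-th factor is $3$ exactly when $TX<U_c$, where $X$ is the component to which $I$ was applied. It follows that every element of $E(B)$ is $2^s3^\ell$ with $\ell\leq ks$. Using $s$ blocks $O^rI$ with $r\leq k-1$, we obtain every such number with $\ell\leq(k-1)s$. This recovers the bounds of \cite{CJP}.

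If $Z\neq A_0$, put $Y=B^{k+1}(U_c)\in\cR$. Then $Y\neq U_c$ and $U_c=TY$. Since $T$ reverses the order,
\begin{equation}\label{long}
TX<U_c\iff X>Y .
\end{equation}
The case $\kappa=k-1$ is the case in which $Z\neq A_0$ and $Y>U_c$. By \eqref{long}, a run with $k$ factors $3$ then requires $X>U_c$, so its $I$ is immediately preceded by a factor $4$. If $I$ is used $j$ times and the factor $4$ occurs $i$ times, then $s=j+2i$ and
$$\ell\leq(k-1)j+i\leq(k-1)s .$$
This proves the formula in this case.

Now let $\kappa=k$. We claim that $T^nU_c<U_c$ for all $n\geq1$. This is clear if $Z=A_0$, since then $TX<U_c$ for all $X$. Otherwise $Y<U_c$. The map $T$ sends order intervals onto order intervals. If $TU_c\leq Y$, the interval $\{Y\leq X\leq U_c\}$ would be contained in its image under $T$. Then $B^{k+1}$ would map this interval into itself, and $U_c$ would never reach $A^*(\infty)$. Hence $TU_c>Y$. So $T$ maps $\{Y<X\leq U_c\}$ into $\{Y<X<U_c\}$, and the claim follows.

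By the claim, $e(T^nU_c)=2^n3^{kn}$. Given $\ell\leq ks$, write $\ell=kn+r$ with $0\leq r<k$. The value $2^s3^\ell$ is attained by $I^{s-n}T^nU_c$ if $r=0$, and by $I^{s-n-1}O^rIT^nU_c$ if $r>0$.
\end{proof}

\section{The degree needed for a given connectivity: proof of Theorem D}\label{secD}

The upper bound comes from the construction of Section~\ref{construction}, with one inserted disk for each binary digit. The lower bound is a counting argument.

\begin{proof}[Proof of Theorem D]
Apply Proposition~\ref{step} to $z^2-1$ with $(q,b)=(0,1)$, keeping a second free component. This gives a hyperbolic map $g$ of degree $3$ with a doubly connected Fatou component $Y_0$ and a free component $W$. We apply the construction of Section~\ref{construction} to $g$ and $W$, with disks $H_1,\dots,H_N$. Here $\epsilon_1\cdots\epsilon_N$ is the binary expansion of $n-2$, and
$$h_j(z)=M_j\big((z-z_j)^2/\rho^2\big),$$
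where the automorphisms $M_j$ of $\D$ are chosen in turn as follows. Given the multiply connected domain $Y_{j-1}\subset\D$, we take $M_j(0)$ in $Y_{j-1}$ if $\epsilon_j=1$, and in a bounded hole of $Y_{j-1}$ if $\epsilon_j=0$. In both cases $Y_j=h_j^{-1}(Y_{j-1})$ is connected, and Theorem~\ref{RH} gives $e(Y_j)=2e(Y_{j-1})+\epsilon_j$. By properties (i) and (iii), all the $Y_j$ are Fatou components of $F$. We have $m(Y_N)=n$ and $\deg F=3+2N\leq2\log_2n+5$.

For the lower bound, let $f$ have degree at most $d$ and let $U$ be a Fatou component with $1\leq e(U)<\infty$. Follow the orbit of $U$ up to the last component with $e\geq1$. The components met are distinct, so together they contain at most $2d-2$ critical points. By Theorem~\ref{RH}, the value of $e$ on the last one is at most the number of its critical points. Applying Theorem~\ref{RH} backwards along the orbit, we see that $e(U)$ is obtained from $0$ by at most $2d-2$ operations $x\mapsto K(x+1)$, where each $K\in\N$ has no prime factor larger than $d$. The product of these factors $K$ is at most $e(U)$.

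We count the possible sequences of factors by Rankin's method. For $\sigma>0$, a sequence whose product $\Pi$ is at most $M$ satisfies $(M/\Pi)^\sigma\geq1$. Therefore
$$\#\{3\leq n\leq M:\delta(n)\leq d\}\leq2d\,M^\sigma\prod_{p\leq d}(1-p^{-\sigma})^{-2d},$$
where $p$ runs over primes. For large $d$ take $\sigma=1-1/\log d$. Then $p^{-\sigma}\leq3/p$ for $p\leq d$, and $\sum_{p\leq d}1/p=O(\log\log d)$. So the right-hand side is at most
$$M\exp\Big(-\frac{\log M}{\log d}+C\,d\log\log d\Big)$$
for an absolute constant $C$. Let $d$ be the integer part of $c\log M/(\log\log M\cdot\log\log\log M)$, with $c=1/(2C)$. For large $M$ the exponent is at most $-\log M/(2\log\log M)$, so the count is $o(M)$. The lower bound in the statement is eventually increasing in $n$, so it fails for only $o(M)$ integers $n\leq M$.
\end{proof}

\end{document}
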